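\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\zz}{{\mathbb{Z}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\e}{\varepsilon}
\newcommand{\vip}{\vskip.2cm}
\newcommand{\dd}{{\rm d}}
\newcommand{\bx}{{\mathbf{x}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Local minimizers of the energy distance]
{Local minimizers of the discrete energy distance in low and high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A standard way to represent a probability measure $\rho$ on $\rr^d$ by $N$ points is to minimize the energy distance between $\rho$ and their empirical measure. This problem is not convex, and the known consistency results concern its global minimizers. We prove that in dimensions $2$ and $3$, for any bounded density $\rho$ with mild decay, all the local minimizers converge to $\rho$ as $N\to\infty$. We prove that this is false in every dimension $d\ge 12$, even for smooth $\rho$. On the torus, we obtain the convergence of all second order critical points for the $H^{-\alpha}$ discrepancy, for every $\alpha\in(0,2]$ and every $d\geq 2$. The positive results combine two-particle moment estimates with maximum principles. The counterexample is built on a quartic polynomial in four variables.
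\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The model}
Let $d\ge 2$. For two finite signed measures $\nu,\nu'$ on $\rr^d$ with zero mass and a finite first moment, we set
\begin{equation}\label{ps}
\langle \nu,\nu'\rangle=-\iint |x-y|\,\nu(\dd x)\nu'(\dd y)
=c_d\,{\rm Re}\int_{\rr^d}\hat\nu(p)\overline{\hat\nu'(p)}\,\frac{\dd p}{|p|^{d+1}},
\end{equation}
where $c_d>0$, see Sz\'ekely-Rizzo \cite{sr}. This is a scalar product, and the associated distance $\|\mu-\rho\|$ between probability measures is called the {\it energy distance}.

\vip

We fix a probability measure $\rho$ with a finite first moment, called the target. For $\bx=(x_1,\dots,x_N)\in(\rr^d)^N$, we put $\mu_\bx=N^{-1}\sum_{i=1}^N\delta_{x_i}$. Up to an additive constant, $\frac12\|\mu_\bx-\rho\|^2$ equals
\begin{equation}\label{FN}
F_N(\bx)=\frac1{2N^2}\sum_{i\ne j}g(x_i-x_j)-\frac1N\sum_{i=1}^N g\star\rho(x_i),
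\end{equation}
with $g(z)=-|z|$. This is the energy of $N$ particles which repel each other and are attracted by $\rho$. It is minimized in image halftoning and sampling design \cite{tsgsw,cckw}, in statistics, where the minimizers are called support points \cite{mj}, and in generative modeling \cite{hwah}.

\subsection{Stable configurations}
By sampling independent points from $\rho$, one sees that $\inf_\bx\|\mu_\bx-\rho\|\to0$ as $N\to\infty$. But $F_N$ is not convex, and a descent method can only be expected to find a configuration of the following kind, see Lee-Simchowitz-Jordan-Recht \cite{lsjr}.

\begin{defi}\label{stable}
Assume that $g\star\rho$ is of class $C^2$. A configuration $\bx$ is stable if its points are pairwise distinct, $\nabla F_N(\bx)=0$ and $\nabla^2F_N(\bx)$ is positive semidefinite.
\end{defi}

When $\rho$ has a bounded density, every local minimizer is stable, see Lemma \ref{distinct}. The question we study is whether $F_N$ has spurious local minima: can stable configurations stay away from $\rho$ as $N\to\infty$? The second order condition is needed for the question to be of interest. Indeed, Rosenzweig-Slep\v cev-Wang \cite{rsw} exhibit, for a rotation invariant target, critical points whose particles all lie on a line.

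\subsection{The low-dimensional case}
In the plane and in space, the answer is no.

\begin{thm}\label{low}
Let $d\in\{2,3\}$ and let $\rho$ be a probability density such that $\rho(x)\le C(1+|x|)^{-d-3}$ for some $C>0$. For any sequence $\bx^N\in(\rr^d)^N$ of stable configurations, in particular for any sequence of local minimizers of $F_N$, the measure $\mu_{\bx^N}$ converges weakly to $\rho$ and $\|\mu_{\bx^N}-\rho\|\to0$ as $N\to\infty$.
\end{thm}

The target may be discontinuous, and its support may have several components far from each other. The proof only moves one particle at a time, so it also covers the configurations which are local minimizers in each variable $x_i$ separately.

\subsection{The high-dimensional case}
Some restriction on the dimension is necessary.

\begin{thm}\label{high}
Let $d\ge12$. There exist a compactly supported probability measure $\rho_0$ on $\rr^d$ and constants $\eta,c,N_0>0$ with the following property. For any target $\rho$ such that $\|\rho-\rho_0\|\le\eta$ and any $N\ge N_0$, the function $F_N$ has a local minimizer $\bx$ with $\|\mu_\bx-\rho\|\ge c$.
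\end{thm}

By convolving $\rho_0$ with a mollifier or a Gaussian, we may take $\rho\in C_c^\infty(\rr^d)$, or $\rho$ smooth and positive with Gaussian decay. Such targets satisfy the assumption of Theorem \ref{low}.

\subsection{The periodic case}
By \eqref{ps}, the energy distance is a Sobolev norm of order $-\alpha$, with $\alpha=(d+1)/2$, and $d\le3$ means $\alpha\le2$. Our last result separates the roles of $\alpha$ and $d$. We endow $\TT^d=(\rr/2\pi\zz)^d$ with its uniform probability measure and define $F_N$ by \eqref{FN} with $g=g_\alpha$, where
$$
g_\alpha(z)=\sum_{p\in\zz^d\setminus\{0\}}|p|^{-2\alpha}e^{ip\cdot z}
$$
is the periodic Riesz kernel. It is the Coulomb kernel when $\alpha=1$, and is more singular when $\alpha<1$.

\begin{thm}\label{torus}
Let $d\ge2$ and $\alpha\in(0,2]$. Let $\rho$ be a bounded probability density on $\TT^d$, of class $C^2$ if $\alpha\le1$. For any sequence $\bx^N\in(\TT^d)^N$ of stable configurations, $\mu_{\bx^N}$ converges weakly to $\rho$ as $N\to\infty$.
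\end{thm}

Here again $\alpha$ cannot be arbitrary, see Remark \ref{rktorus}.

\subsection{Comparison with earlier results and comments}
In dimension one, $F_N$ is convex on the set of ordered configurations and its local minimizers consist of quantiles of $\rho$. In higher dimension, the closest works are the following.

\vip

(a) Mak-Joseph \cite{mj} and Fornasier-H\"utter \cite{fh} prove that the {\it global} minimizers converge to $\rho$. The algorithms of Teuber-Steidl-Gwosdek-Schmaltz-Weickert \cite{tsgsw}, Chauffert-Ciuciu-Kahn-Weiss \cite{cckw} and \cite{mj} are only guaranteed to approach critical points. The quality of their output is observed numerically.

\vip

(b) Boufad\`ene-Vialard \cite{bv} study the continuum problem. For the Coulomb kernel, they prove that the Wasserstein gradient flow converges to the target for regular data on a closed manifold. For the energy distance, they show that a critical measure coincides with the target outside a singular set. Theorem \ref{low} excludes such a singular part for limits of stable configurations, and Theorem \ref{high} is proved by constructing one.

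\vip

(c) Chizat-Colombo-Colombo-Fern\'andez-Real \cite{cccf} obtain convergence rates for the continuum $H^{-\alpha}$ flow on the torus. When $\alpha>1$, their results require an initial condition close to the target.

\vip

(d) Rosenzweig-Slep\v cev-Wang \cite{rsw} analyze both the continuum and the particle gradient flows for energy kernels, and construct the collinear equilibria mentioned above.

\vip

To our knowledge, the behavior of arbitrary local minimizers of the discrete energy distance was not known in any dimension $d\ge2$. Our results have two limitations: they give no rate of convergence, and they leave the dimensions $4\le d\le11$ undecided.

\vip

Several of our tools have been used elsewhere. The Laplacian test for a single particle appears in Damelin-Maymeskul \cite{dm} and, for measures, in Balagu\'e-Carrillo-Laurent-Raoul \cite{bclr}. Averaging a second variation over a family of vector fields is a classical device, see Lawson-Simons \cite{ls}. To take limits in a singular force balance, we symmetrize it as in Schochet \cite{s}, and control the diagonal by a negative two-particle moment as Tardy \cite{t} does for the Keller-Segel system. Finally, the polynomial behavior of a smooth kernel on a small cluster of points is known as the flat limit, see Driscoll-Fornberg \cite{df}.

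\subsection{Main a priori estimates}
We describe the mechanism informally, on the torus. Let $\mu$ be a limit of stable configurations and let $U=g_\alpha\star(\mu-\rho)$. Each particle sits at a local minimum of the potential that it feels, so we expect that $\nabla U=0$ and $\Delta U\ge0$ on $\supp\mu$.

\vip

When $1<\alpha\le2$, the function $V=-\Delta U$ solves $(-\Delta)^{\alpha-1}V=\mu-\rho$. It is nonpositive on $\supp\mu$, and it is a subsolution elsewhere. Since $\alpha-1\le1$, the maximum principle gives $V\le0$ everywhere, and $V=0$ because its mean vanishes.

\vip

When $\alpha<1$, we have $\Delta g_\alpha>0$ near the origin. Close neighbors then stabilize a particle, and the Laplacian test does not prevent concentration. We move all the particles together, along a shear wave $x\mapsto e\cos(k\cdot x)$ with $e\perp k$ and $|k|=K$. After averaging over $(k,e)$, stability bounds a two-particle moment $\iint A_K(x-y)\mu(\dd x)\mu(\dd y)$ uniformly in $K$. The kernel satisfies
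$$
\hat A_K(p)\ge c|p|^2\big(|p|^{-2\alpha}-K^{-2\alpha}\big)_+,
$$
so that $\mu\in H^{1-\alpha}$. This is exactly the regularity needed to test the equation $-\Delta U=(-\Delta)^{1-\alpha}(\mu-\rho)$ against $(\mu-\rho)_+$, which gives $\mu\le\rho$.

\subsection{Plan of the paper}
Section \ref{basic} collects the optimality conditions. We prove a tail estimate in Section \ref{compact} and Theorem \ref{low} in Section \ref{seclow}. Theorem \ref{torus} is proved in Section \ref{sectorus} and Theorem \ref{high} in Section \ref{sechigh}. The appendix contains two facts about Sobolev spaces. The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $N$.

\section{Stable configurations and some basic properties}\label{basic}

If $g=-|\cdot|$ and $\rho$ is a bounded density, then $g\star\rho$ is of class $C^2$, since $|\nabla^2g(z)|\le C/|z|$. This also holds under the assumptions of Theorem \ref{torus}, since $g_\alpha\in L^1$ for all $\alpha>0$ and $\nabla^2g_\alpha\in L^1$ for $\alpha>1$. In all cases, $g$ is even and smooth outside the origin.

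\begin{lemma}\label{distinct}
If $g=-|\cdot|$ and $\rho$ is a bounded density, every local minimizer of $F_N$ is stable.
\end{lemma}

\begin{proof}
It suffices to check that the points are distinct. Assume that $x_1=x_2$, and let $\bx^\pm$ be obtained by replacing $x_1$ with $x_1\pm v$. Since $g$ is concave and $g\star\rho$ is $C^2$,
$$
F_N(\bx^+)+F_N(\bx^-)-2F_N(\bx)\le C|v|^2-2|v|/N^2,
$$
which is negative for small $v\ne0$.
\end{proof}

For a matrix $M$, we write $M[v]=v\cdot Mv$. By differentiating \eqref{FN}, we see that a stable configuration satisfies, for all $i$ and all $v_1,\dots,v_N\in\rr^d$,
\begin{gather}
\frac1N\sum_{j:j\ne i}\nabla g(x_i-x_j)=\nabla(g\star\rho)(x_i),\label{first}\\
\frac1{2N^2}\sum_{j\ne l}\nabla^2g(x_j-x_l)[v_j-v_l]\ge\frac1N\sum_{j}\nabla^2(g\star\rho)(x_j)[v_j].\label{second}
\end{gather}

\begin{lemma}\label{lap}
Assume either that $g=-|\cdot|$ on $\rr^d$ and $h(z)=1/|z|$, or that $g=g_\alpha$ on $\TT^d$ with $\alpha\in(1,2]$ and $h=g_{\alpha-1}$. Let $\rho$ be a bounded density. If $\bx^N$ is stable and $\mu_{\bx^N}$ converges weakly to $\mu$ along a sequence $N\to\infty$, then $h\star\mu\le h\star\rho$ at every point of $\supp\mu$.
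\end{lemma}

\begin{proof}
In both cases, $h$ is a positive multiple of $-\Delta g$, it is bounded below, and it tends to $h(0)=+\infty$ at the origin. Taking $v_j=0$ for $j\ne i$ in \eqref{second} and summing over $v_i$ in an orthonormal basis, we get $N^{-1}\sum_{j:j\ne i}h(x_i-x_j)\le h\star\rho(x_i)$. Hence for $M>0$,
$$
(h\wedge M)\star\mu_{\bx^N}(x_i^N)\le h\star\rho(x_i^N)+M/N.
$$
For $x\in\supp\mu$, we can choose $i=i_N$ such that $x_i^N\to x$. Since $h\wedge M$ is bounded and uniformly continuous and $h\star\rho$ is continuous, $(h\wedge M)\star\mu(x)\le h\star\rho(x)$. It remains to let $M\to\infty$.
\end{proof}

\section{Compactness}\label{compact}

In this section and the next one, $g=-|\cdot|$. We set $u(z)=z/|z|$ for $z\ne0$ and $u(0)=0$, so that \eqref{first} reads
\begin{equation}\label{force}
u\star\mu_\bx(x_i)=u\star\rho(x_i).
\end{equation}
Far from the origin, attraction and repulsion nearly cancel. We obtain tightness by symmetrizing over pairs of distant particles.

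\begin{prop}\label{tail}
Let $\rho$ be a bounded density with $m_2=\int|y|^2\rho(y)\dd y<\infty$. For any stable $\bx$ and any $R>0$,
$$
\mu_\bx(\{|x|\ge R\})\le2^{d+4}m_2R^{-2}.
$$
\end{prop}

\begin{proof}
For $x\ne0$, let $\kappa(x,y)=1-u(x)\cdot u(x-y)\ge0$. If $y\ne x$, then $\kappa(x,y)=\frac12|u(x)-u(x-y)|^2\le2|y|^2/|x|^2$. By \eqref{force}, for each $i$ such that $x_i\neq0$,
\begin{equation}\label{kap}
\int\kappa(x_i,y)\mu_\bx(\dd y)=\int\kappa(x_i,y)\rho(y)\dd y\le\frac{2m_2}{|x_i|^2}.
\end{equation}

Consider now $x,y$ with $0<|x|\le|y|$ and $x\cdot y\ge0$, and put $a=|x|^2-x\cdot y$. We have $a\le|x|^2$ and $|x-y|^2\ge2a$. If $a>0$, then $u(x)\cdot u(x-y)=a/(|x||x-y|)\le1/\sqrt2$. If $a\le0$, then $u(x)\cdot u(x-y)\le0$. Thus $\kappa(x,y)+\kappa(y,x)\ge1/4$ for all nonzero $x,y$ in the same closed orthant.

Let $O$ be the intersection of such an orthant with $\{|x|\ge R\}$. By symmetry, the sign of $\kappa$ and \eqref{kap},
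$$
\frac18\mu_\bx(O)^2\le\int_O\int_O\kappa(x,y)\mu_\bx(\dd y)\mu_\bx(\dd x)\le\frac{2m_2}{R^2}\mu_\bx(O).
$$
We conclude by summing over the $2^d$ orthants.
\end{proof}

\section{The low-dimensional case}\label{seclow}

We use the domination principle, see Landkof \cite[Theorems 1.27 and 1.29]{l}. Let $h(z)=|z|^{\beta-d}$ with $0<\beta\le2$ and $\beta<d$, and let $\mu,\rho$ be probability measures with $\int h\star\mu\,\dd\mu<\infty$. If $h\star\mu\le h\star\rho$ holds $\mu$-a.e., then it holds everywhere. For $h(z)=1/|z|$ we have $\beta=d-1$, so this principle applies precisely when $d\in\{2,3\}$.

\begin{proof}[Proof of Theorem \ref{low}]
By Proposition \ref{tail}, the measures $\mu_N=\mu_{\bx^N}$ are tight and integrate $|x|$ uniformly. Hence weak convergence to $\rho$ implies $\|\mu_N-\rho\|\to0$, and it suffices to show that any weak limit point $\mu$ equals $\rho$. We work along the corresponding subsequence. Observe that
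\begin{equation}\label{tailmu}
\mu(\{|x|>R\})\le CR^{-2}\quad\hbox{for all }R>0.
\end{equation}

{\it Step 1.} Let $h(z)=1/|z|$. By Lemma \ref{lap}, $h\star\mu\le h\star\rho$ on $\supp\mu$. Since $h\star\rho$ is bounded, $\int h\star\mu\,\dd\mu<\infty$, and in particular $\mu$ has no atom. The domination principle shows that
$$
V:=h\star(\rho-\mu)
$$
is nonnegative and bounded on $\rr^d$. A finite measure is determined by its Riesz potential, so our goal is to prove that $V=0$ a.e.

Let $\Psi=u\star(\rho-\mu)$, which is continuous since there are no atoms. For $x\in\supp\mu$, choose particles $x^N_{i_N}\to x$. Since $u$ is bounded and continuous outside $0$ and $\mu(\{x\})=0$, we may pass to the limit in \eqref{force}. This gives
\begin{equation}\label{psi0}
\Psi=0\quad\hbox{on }\supp\mu.
\end{equation}

{\it Step 2.} We treat the case $d=2$. The Poisson kernel of the half-space, $P_R(x)=(2\pi)^{-1}R(R^2+|x|^2)^{-3/2}$, satisfies $P_R\star h=\varphi_R/R$, where $\varphi_R(x)=(1+|x|^2/R^2)^{-1/2}$. Since $\varphi_R\le1$,
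$$
R^2\int P_RV\,\dd x=R\int\varphi_R\,\dd(\rho-\mu)\le R\int(1-\varphi_R)\,\dd\mu
\le R\int\Big(1\wedge\frac{|x|^2}{R^2}\Big)\mu(\dd x).
$$
As $R\to\infty$, the last term is $O(R^{-1}\log R)$ by \eqref{tailmu}, while the first one increases to $(2\pi)^{-1}\int V$. Thus $V=0$ a.e.

\vip

From now on $d=3$, and we assume by contradiction that $\int V\in(0,\infty]$.

\vip

{\it Step 3.} We estimate $V$ at infinity. By Newton's theorem, the mean of $V$ on the sphere $\{|x|=r\}$ is
\begin{equation}\label{mean}
\bar V(r)=\int\frac{(\rho-\mu)(\dd y)}{r\vee|y|}\le\frac{\mu(\{|y|>r\})}r\le\frac C{r^3}.
\end{equation}
Let $|x|\ge1$ and $B=B(x,|x|/2)$. Since $h\star\mu$ is superharmonic, its value at $x$ is at least its mean on $B$. The value of $h\star\rho$ at $x$ exceeds its mean on $B$ by at most $C|x|^2\sup_B\rho\le C|x|^{-4}$. As $V\ge0$, we deduce that
$$
|x|^3V(x)\le C\int_{|x|/2\le|y|\le2|x|}V(y)\dd y+\frac C{|x|}.
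$$
By \eqref{mean}, the function $\omega(r)=\sup_{|y|\ge r}|y|^3V(y)$ is therefore bounded. Moreover, $\omega(r)\to0$ as $r\to\infty$ if $\int V<\infty$.

\vip

{\it Step 4.} We show that $\supp\mu$ is bounded. We have
\begin{equation}\label{rep}
\Psi(x)=\frac1{2\pi}\int\frac{x-y}{|x-y|^3}V(y)\dd y.
\end{equation}
Indeed, both sides are continuous, are curl-free, have divergence $2V$, and tend to $0$ at infinity (for $\Psi$, because $\rho-\mu$ has zero mass). Their difference is thus harmonic and vanishes. We split the integral according to whether $|y|\le|x|/2$ or not. Since $\int_{|y|>|x|/2}|x-y|^{-2}|y|^{-3}\dd y=C|x|^{-2}$, we find
$$
|x|\,x\cdot\Psi(x)\ge c\int_{|y|\le|x|/2}V(y)\dd y-C\omega(|x|/2).
$$
By Step 3, this is positive for all large $|x|$, whether $\int V$ is finite or not. The claim follows from \eqref{psi0}.

\vip

{\it Step 5.} Let $x$ be a point of $\supp\mu$ with maximal norm. By \eqref{mean}, $\bar V(r)\le0$ for $r>|x|$, so that $V=0$ a.e. outside $B(0,|x|)$. But $x\cdot(x-y)>0$ for all $y$ in this open ball. Since $\int V>0$, formula \eqref{rep} gives $x\cdot\Psi(x)>0$, which contradicts \eqref{psi0}.
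\end{proof}

\section{The periodic case}\label{sectorus}

We work under the assumptions of Theorem \ref{torus}. By compactness, we may assume that $\mu_N=\mu_{\bx^N}$ converges weakly to some $\mu$, and we have to show that $\mu=\rho$. For real functions $f,\varphi\in H^\gamma(\TT^d)$, we set
$$
\cE_\gamma(f,\varphi)=\sum_{p\in\zz^d}|p|^{2\gamma}\hat f(p)\overline{\hat\varphi(p)}.
$$

\begin{proof}[Proof of Theorem \ref{torus} when $1<\alpha\le2$]
Let $\gamma=\alpha-1\in(0,1]$, $h=g_\gamma$ and $V=h\star(\mu-\rho)$. By Lemma \ref{lap}, $V\le0$ on $\supp\mu$, and so $\int h\star\mu\,\dd\mu<\infty$.

The semigroup $S_t=\exp(-t(-\Delta)^\gamma)$ is the convolution with a smooth probability density $q_t$, and $S_th=h-\int_0^t(q_r-1)\dd r$. Consequently, at every point,
$$
S_th\le h+t\qquad\hbox{and}\qquad S_t(h\star\rho)\ge h\star\rho+t-t\|\rho\|_\infty.
$$
Integrating the first inequality against $\mu\otimes\mu$ and letting $t\to0$, we get $\sum_{p\ne0}|p|^{-2\gamma}|\hat\mu(p)|^2<\infty$, whence $V\in H^\gamma$. The two inequalities together give $S_tV\le V+t\|\rho\|_\infty$. Hence the Lipschitz function $\varphi_t=(S_tV-t\|\rho\|_\infty)_+$ vanishes on $\supp\mu$, and
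$$
\cE_\gamma(V,\varphi_t)=\int\varphi_t\,\dd(\mu-\rho)\le0,
$$
the equality being checked by mollifying $\varphi_t$. As $t\to0$, $\varphi_t$ tends to $V_+$ in $L^2$, and it is bounded in $H^\gamma$ by Lemma \ref{sob}-(i). Thus $\cE_\gamma(V,V_+)\le0$. Since $V$ has zero mean, the same lemma gives $V=0$, that is, $\mu=\rho$.
\end{proof}

In the rest of this section, $\alpha\in(0,1]$ and $s=d-2\alpha\in[0,d)$. We write $|x-y|$ for the distance on the torus and agree that $|z|^{0}=1$ for all $z$. It is classical that $g_\alpha-G$ is smooth on $\{|z|\le2\}$, where $G$ is a positive multiple of $|z|^{-s}$ if $s>0$ and of $-\log|z|$ if $s=0$. In both cases there are $c_0,c_0'>0$ such that, for every unit vector $e$,
\begin{equation}\label{G}
\partial_e^2G(z)=c_0\frac{(s+2)(e\cdot z)^2-|z|^2}{|z|^{s+4}}\quad(z\ne0),\qquad
\widehat{-\partial_e^2G}(p)=c_0'\frac{(e\cdot p)^2}{|p|^{2\alpha}},
\end{equation}
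the Fourier transform being that of distributions on $\rr^d$. For $K>0$, let $(k/K,e)$ be a uniformly distributed orthonormal pair in $\rr^d$, and define
$$
A_K(z)=-\E\big[(1-\cos(k\cdot z))\,\partial_e^2G(z)\big],\qquad z\in\rr^d\setminus\{0\}.
$$

\begin{lemma}\label{kernel}
(i) The function $|z|^sA_K(z)$ is bounded and extends continuously to $z=0$, with value $c_1K^2$, where $c_1>0$ does not depend on $K$.

(ii) There is $c>0$, not depending on $K$, such that for any compactly supported finite measure $\lambda\geq0$ on $\rr^d$ with $\iint|x-y|^{-s}\lambda(\dd x)\lambda(\dd y)<\infty$,
$$
\iint A_K(x-y)\lambda(\dd x)\lambda(\dd y)\ge c\int|p|^2\big(|p|^{-2\alpha}-K^{-2\alpha}\big)_+|\hat\lambda(p)|^2\dd p.
$$
\end{lemma}

\begin{proof}
We have $\E[(k\cdot z)^2]=K^2|z|^2/d$ and $\E[(k\cdot z)^2(e\cdot z)^2]=K^2|z|^4/(d(d+2))$. Point (i) thus follows from \eqref{G} and a Taylor expansion, with $c_1=c_0(d-s)/(2d(d+2))$.

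\vip

For (ii), the product of the distribution $\partial_e^2G$ with $1-\cos(k\cdot z)$ is the pointwise product, which is locally integrable. To see this, replace $|z|^2$ with $|z|^2+\e$ in $G$ and use dominated convergence. Since $e\cdot k=0$ and $(-k,e)$ has the same law as $(k,e)$,
$$
\hat A_K(p)=c_0'\,\E\big[(e\cdot p)^2\big(|p|^{-2\alpha}-|p+k|^{-2\alpha}\big)\big].
$$
Let $\theta$ be the angle between $p$ and $k$. Its density is proportional to $\sin^{d-2}\theta$, and $\E[(e\cdot p)^2\,|\,k]=|p|^2\sin^2\theta/(d-1)$. The resulting weight $\sin^d\theta$ is the angular weight in dimension $d+2$. Therefore
$$
\hat A_K(p)=\frac{c_0'}d|p|^2\big(|p|^{-2\alpha}-m(|p|,K)\big),\qquad m(a,b)=\E\big[|aw+bw'|^{-2\alpha}\big],
$$
where $w,w'$ are independent and uniform on the unit sphere of $\rr^{d+2}$. Since $0<2\alpha\le d$, the function $|\cdot|^{-2\alpha}$ is superharmonic on $\rr^{d+2}$. Conditioning on $w$, or on $w'$, we get $m(a,b)\le a^{-2\alpha}\wedge b^{-2\alpha}$.

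This proves (ii) when $\lambda$ has a smooth density. In general, we apply it to $\lambda\star\phi_\e$, where $\phi_\e$ is a standard mollifier. We use Fatou's lemma on the right. On the left we use dominated convergence, since $|A_K|\star\phi_\e\star\phi_\e\le C_K|z|^{-s}$ uniformly in $\e$.
\end{proof}

\begin{prop}\label{moment}
The measure $\mu$ has a density in $H^{1-\alpha}(\TT^d)$, and the measures
$$
\pi_N(\dd x,\dd y)={\bf 1}_{\{x\ne y\}}|x-y|^{-s}\mu_N(\dd x)\mu_N(\dd y)
$$
converge weakly to $|x-y|^{-s}\mu(\dd x)\mu(\dd y)$.
\end{prop}

\begin{proof}
Let $E_N$ be the total mass of $\pi_N$. We fix smooth functions $\chi_1,\dots,\chi_L\geq 0$ with $\sum_l\chi_l^2=1$. Each is supported in a ball of radius $1/2$, which we identify with a ball of $\rr^d$.

\vip

{\it Step 1.} Let $\chi=\chi_l$. We apply \eqref{second} with $v_j=\chi(x_j)\cos(k\cdot x_j)e$ and with $v_j=\chi(x_j)\sin(k\cdot x_j)e$, and add the results. This gives
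$$
\iint_{x\ne y}\Big[\frac{(\chi(x)-\chi(y))^2}2+\chi(x)\chi(y)\big(1-\cos(k\cdot(x-y))\big)\Big]\partial_e^2g_\alpha(x-y)\,\dd\mu_N\dd\mu_N\ge-C.
$$
The first term in the brackets contributes at most $CE_N$, since $|\nabla^2g_\alpha(z)|\le C|z|^{-s-2}$. In the second one, replacing $g_\alpha$ with $G$ costs a constant. We average over $(k,e)$ and sum over $l$ to obtain
\begin{equation}\label{BK}
\int B_K\,\dd\pi_N\le C_1(1+E_N),\qquad B_K(x,y)=\sum_l\chi_l(x)\chi_l(y)|x-y|^sA_K(x-y),
\end{equation}
where $C_1$ depends neither on $N$ nor on $K$. By Lemma \ref{kernel}-(i), $B_K$ is continuous and equals $c_1K^2$ on the diagonal.

\vip

{\it Step 2.} Take first $K$ such that $c_1K^2>2C_1$. Then $B_K\ge2C_1$ on a neighborhood of the diagonal, outside which the mass of $\pi_N$ is bounded. So \eqref{BK} gives $2C_1E_N\le C_1E_N+C$, and $(E_N)$ is bounded.

Let $\pi$ be a weak limit point of $(\pi_N)$. It coincides with $|x-y|^{-s}\mu\otimes\mu$ off the diagonal. Since $\mu_N\otimes\mu_N$ gives mass $1/N$ to the diagonal, $\pi$ dominates $(|x-y|^{-s}\wedge M)\mu\otimes\mu$ for every $M$. Hence $\pi=|x-y|^{-s}\mu\otimes\mu+\zeta$, where both terms are finite and $\zeta\ge0$ is carried by the diagonal.

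\vip

{\it Step 3.} We let $N\to\infty$ in \eqref{BK} and apply Lemma \ref{kernel}-(ii) to each $\chi_l\mu$. For every $K>0$,
$$
c_1K^2\zeta(\TT^d\times\TT^d)+c\sum_l\int_{\rr^d}|p|^2\big(|p|^{-2\alpha}-K^{-2\alpha}\big)_+|\widehat{\chi_l\mu}(p)|^2\dd p\le C,
$$
with $C$ independent of $K$. Letting $K\to\infty$, we find that $\zeta=0$ and that each $\chi_l\mu$ belongs to $H^{1-\alpha}$. So does $\mu=\sum_l\chi_l^2\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus} when $0<\alpha\le1$]
Let $\nu=\mu-\rho\in H^{1-\alpha}$ and $U=g_\alpha\star\nu$, so that $\nabla U\in H^\alpha$.

\vip

{\it Step 1.} We show that $\mu\nabla U=0$ a.e. Let $\xi$ be a smooth vector field. Multiplying \eqref{first} by $\xi(x_i)$, summing and symmetrizing, we get
$$
\frac12\iint_{x\ne y}(\xi(x)-\xi(y))\cdot\nabla g_\alpha(x-y)\,\dd\mu_N\dd\mu_N=\int\xi\cdot\nabla(g_\alpha\star\rho)\,\dd\mu_N.
$$
The left-hand side is the integral against $\pi_N$ of a bounded function which is continuous off the diagonal. By Proposition \ref{moment}, the limit of $\pi_N$ does not charge the diagonal. So the identity also holds with $\mu$ in place of $\mu_N$. Next,
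$$
\frac12\iint(\xi(x)-\xi(y))\cdot\nabla g_\alpha(x-y)f(x)f(y)\dd x\dd y=\int\xi\cdot\nabla(g_\alpha\star f)\,f\,\dd x
$$
for smooth $f$, because $\nabla(g_\alpha\star f)$ is the principal value convolution of $f$ with the odd kernel $\nabla g_\alpha$. The left-hand side is continuous in $f\in L^2$, its kernel being $O(|x-y|^{-s})$. The right-hand side is continuous in $f\in H^{1-\alpha}$. We may thus take $f=\mu$, and we conclude that $\int\xi\cdot\nabla U\,\mu\,\dd x=0$ for all $\xi$.

\vip

{\it Step 2.} Since $0\le\nu_+\le\mu$, Step 1 shows that $\nu_+\nabla U=0$ a.e. If $\alpha<1$, Lemma \ref{sob}-(ii) gives
$$
\cE_{1-\alpha}(\nu,\nu_+)=\sum_{j=1}^d(\partial_jU,\partial_j\nu_+)=0,
$$
and $\nu=0$ by Lemma \ref{sob}-(i). If $\alpha=1$, then $\nabla U\in H^1$ vanishes a.e. on $\{\nu>0\}$, and hence so does $\nu=-\Delta U$. Thus $\nu\le0$, and $\nu=0$ since its mean is zero.
\end{proof}

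\section{The high-dimensional case}\label{sechigh}

We come back to $g=-|\cdot|$ on $\rr^d$. For a signed measure $\nu$ with zero mass, we write $U_\nu=g\star\nu$. By \eqref{ps}, $\langle\nu,\nu'\rangle=\int U_\nu\,\dd\nu'$, and
\begin{equation}\label{osc}
U_\nu(x)-U_\nu(x')=\langle\delta_x-\delta_{x'},\nu\rangle,\qquad\|\delta_x-\delta_{x'}\|^2=2|x-x'|.
\end{equation}

\begin{defi}
Two distinct compactly supported probability measures $\mu,\rho_0$ form a trap if there are disjoint compact sets $T_1,\dots,T_J$ such that, with $U=U_{\mu-\rho_0}$ and $u_j=\min_{T_j}U$,
\begin{itemize}
\item $\min_{\partial T_j}U>u_j$ for each $j$,
\item $\mu$ is carried by $\bigcup_j\{x\in T_j:U(x)=u_j\}$.
\end{itemize}
\end{defi}

\begin{prop}\label{trap}
If $\mu,\rho_0$ form a trap, the conclusion of Theorem \ref{high} holds with this $\rho_0$ and $c=\|\mu-\rho_0\|/2$.
\end{prop}

\begin{proof}
Let $\|\rho-\rho_0\|\le\eta\le1$. Below, $C$ and the $o(1)$ terms, as $N\to\infty$, do not depend on $\rho$ or $\eta$. Choose configurations $\tilde\bx^N$ with points in $\bigcup_jT_j$, whose empirical measures $\tilde\mu_N$ converge weakly to $\mu$. Then $\|\tilde\mu_N-\mu\|\to0$ and $\tilde\mu_N(T_j)\to\mu(T_j)$. Let $\bx$ minimize $F_N$ over the compact set of configurations such that each $x_i$ lies in the same $T_j$ as $\tilde x^N_i$. Comparing with $\tilde\bx^N$, we get
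$$
\|\mu_\bx-\rho_0\|\le\|\mu-\rho_0\|+2\eta+o(1).
$$
On the other hand,
$$
\|\mu_\bx-\rho_0\|^2=\|\mu-\rho_0\|^2+2\int U\,\dd(\mu_\bx-\mu)+\|\mu_\bx-\mu\|^2,
$$
and $\int U\dd(\mu_\bx-\mu)\ge\sum_ju_j(\tilde\mu_N(T_j)-\mu(T_j))=o(1)$. Hence $\|\mu_\bx-\mu\|^2\le C\eta+o(1)$, and
\begin{equation}\label{close}
\|(\mu_\bx-\rho)-(\mu-\rho_0)\|\le C\sqrt\eta+o(1).
\end{equation}

Assume that some $x_i$ lies on $\partial T_j$, and move it to a point $x'\in T_j$ where $U=u_j$. By \eqref{osc} and \eqref{close}, this changes $NF_N$ by
$$
\langle\delta_{x'}-\delta_{x_i},\mu_\bx-\rho\rangle+\frac1{2N}\|\delta_{x'}-\delta_{x_i}\|^2
\le u_j-\min_{\partial T_j}U+C\sqrt\eta+o(1).
$$
For $\eta$ small and $N$ large this is negative, a contradiction. So every $x_i$ lies in the interior of its set $T_j$, and $\bx$ is a local minimizer of $F_N$ on $(\rr^d)^N$. Finally, \eqref{close} gives $\|\mu_\bx-\rho\|\ge c$ for $\eta$ small and $N$ large.
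\end{proof}

We will build a trap whose potential is close, after rescaling, to the following polynomial.

\begin{lemma}\label{poly}
There are a polynomial $P$ of degree $4$ on $\rr^4$, with $P(0)=0$, and a set $\Sigma$ of $16$ nondegenerate local minima of $P$, such that the only nonnegative polynomial of degree at most $4$ vanishing on $\Sigma$ is zero.
\end{lemma}

\begin{proof}
We identify $\rr^4$ with $\{y\in\rr^5:\sum_iy_i=0\}$ and write $p_n(y)=\sum_iy_i^n$.

\vip

{\it Step 1.} Let $Q(y)=(y_i^2-y_i-p_2(y)/5)_{1\le i\le5}$. It vanishes at
$$
0,\qquad a^1=\tfrac13(4,-1,-1,-1,-1),\qquad a^2=(3,3,-2,-2,-2),
$$
and at the permutations of these vectors, which makes $1+5+10$ points. If $y$ is one of them and $DQ(y)v=0$, then $(2y_i-1)v_i$ does not depend on $i$. Since $\sum_iv_i=0$ and $\sum_i(2y_i-1)^{-1}\in\{-5,-9/5,-1/5\}$, we get $v=0$. These $16$ points are thus nondegenerate minima of $|Q|^2$.

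Let $P=|Q|^2+\e p_2^2$. For $\e>0$ small, $P$ has a unique critical point near each of them, and it is a nondegenerate local minimum. We call $\Sigma$ the set of these points. By uniqueness, each is fixed by the permutations which fix the unperturbed point. So $\Sigma$ consists of $0$, $t_1a^1$, $t_2a^2$ and their permutations, for some $t_1,t_2$ close to $1$.

Put $n_j=p_2(a^j)$, so that $n_1=20/9$ and $n_2=30$. Since $Q(ta^j)=(t^2-t)a^j$, we have $P(ta^j)=n_j[(t^2-t)^2+\e n_jt^4]$, whence
$$
(t_j-1)(2t_j-1)+2\e n_jt_j^2=0.
$$
As $n_1\ne n_2$, it follows that $t_1\ne t_2$.

\vip

{\it Step 2.} Let $w\ge0$ be a nonzero polynomial of degree at most $4$ vanishing on $\Sigma$. Its average over all permutations has the same properties, so we may assume that $w$ is symmetric. Since $w(0)=0$, we can write
$$
w=b_1p_2+b_2p_3+b_3(p_4-p_2^2/5)+b_4p_2^2.
$$
From $Q(a^j)=0$ we deduce that $p_3(a^j)=n_j$ and $p_4(a^j)=n_j+n_j^2/5$. Hence
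$$
w(ta^j)=n_jt^2\big[b_1+b_2t+(b_3+b_4n_j)t^2\big].
$$
This function is nonnegative and vanishes at $t_j\ne0$, so the bracket equals $(b_3+b_4n_j)(t-t_j)^2$. In particular $2b_1+b_2t_j=0$ for $j=1,2$. Since $t_1\ne t_2$, we get $b_1=b_2=0$. Then $b_3+b_4n_j=0$ for $j=1,2$, so that $w=0$, a contradiction.
\end{proof}

We now reduce the problem to four variables. We write $x=(x',x'')\in\rr^3\times\rr^{d-3}$ and set $\Pi(x)=(x',|x''|-1)\in\rr^4$. For $y\in\rr^4$ with $|y|<1/2$, let $\sigma_y$ be the uniform probability measure on the sphere $\Pi^{-1}(y)$, and let $\Phi(y)=\sigma_y-\sigma_0$. Through the Fourier transform, we view $\Phi(y)$ as an element of $\cH=L^2(c_d|p|^{-d-1}\dd p)$, endowed with the real scalar product \eqref{ps}. The next lemma is the only place where the size of $d$ matters.

\begin{lemma}\label{smooth}
If $d\ge12$, then $\Phi$ is of class $C^4$ with values in $\cH$, and the vectors $\Phi_a=\partial^a\Phi(0)/a!$, for multi-indices $1\le|a|\le4$, are linearly independent.
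\end{lemma}

\begin{proof}
We have $\hat\sigma_y(p)=e^{-ip'\cdot(y_1,y_2,y_3)}\psi((1+y_4)p'')$, where $\psi$ is the Fourier transform of the uniform measure on the unit sphere of $\rr^{d-3}$. By stationary phase, $\psi$ and all its derivatives are $O((1+|p''|)^{-(d-4)/2})$. Thus, uniformly in $|y|<1/2$,
$$
|\partial_y^a\hat\sigma_y(p)|^2|p|^{-d-1}\le C|p|^{2|a|-d-1}(1+|p''|)^{4-d}.
$$
For $|a|\ge1$, this is integrable near $0$. For $|a|\le4$ and $R\ge1$, its integral on $\{R\le|p|\le2R\}$ is at most $CR^{7-d}R^4=CR^{11-d}$, which is summable over dyadic $R$. The regularity follows by dominated convergence.

The vector $\Phi_a$ is the Fourier transform of the distribution $f\mapsto\frac1{a!}\partial_y^a(\int f\dd\sigma_y)|_{y=0}$. If $f=\Pi^b$ near $\supp\sigma_0$, this distribution takes the value $1$ when $a=b$ and $0$ otherwise. This proves the independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
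By Proposition \ref{trap}, it suffices to build a trap. We take $P(y)=\sum_bP_by^b$ and $\Sigma=\{\bar y_1,\dots,\bar y_{16}\}$ from Lemma \ref{poly}. Sums over multi-indices run over $1\le|a|,|b|\le4$, and $\tau\in(0,1]$ is a small scale.

\vip

{\it Step 1.} We decompose $\Phi(y)=\sum_af_a(y)\Phi_a+\Phi^\perp(y)$, where $\Phi^\perp(y)$ is orthogonal to all the $\Phi_a$. By Lemma \ref{smooth} and Taylor's formula, as $y\to0$,
\begin{equation}\label{taylor}
f_a(y)=y^a+o(|y|^4)\qquad\hbox{and}\qquad\|\Phi^\perp(y)\|=o(|y|^4).
\end{equation}
Thus the vector $M_\tau(y)=(1,(\tau^{-|a|}f_a(\tau y))_a)$ converges, locally uniformly as $\tau\to0$, to the vector $M(y)=(1,(y^a)_a)$ of all monomials of degree at most $4$. The Gram matrix $\Gamma_{ab}=\langle\Phi_a,\Phi_b\rangle$ is invertible, and we define
$$
m(\tau)=(0,(m_a(\tau))_a),\qquad m_a(\tau)=\sum_b(\Gamma^{-1})_{ab}\,\tau^{8-|a|-|b|}P_b.
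$$
This vector is bounded uniformly in $\tau\in(0,1]$.

\vip

{\it Step 2.} The vector $\bar M=\frac1{16}\sum_jM(\bar y_j)$ lies in the interior of the convex cone generated by $\{M(z):z\in\rr^4\}$. Otherwise, a supporting hyperplane would provide a nonzero polynomial $w\ge0$ of degree at most $4$ with $\sum_jw(\bar y_j)=0$, contrary to Lemma \ref{poly}. So $\bar M$ is interior to the cone generated by finitely many vectors $M(z_1),\dots,M(z_L)$. These vectors span the whole space, and $\bar M=\sum_l\bar c_lM(z_l)$ with all $\bar c_l>0$.

Let $B_j$ be the closed ball with center $\bar y_j$ and radius $r$. For $Y=(y_1,\dots,y_{16})\in\prod_jB_j$ and $t>0$, consider the linear system
\begin{equation}\label{system}
\sum_lc_lM_\tau(z_l)=\frac1{16}\sum_jM_\tau(y_j)-t\,m(\tau).
\end{equation}
It has full rank for small $\tau$, and we call $(c_l(Y))_l$ its solution closest to $(\bar c_l)_l$. This solution is continuous in $Y$ and tends to $(\bar c_l)_l$, uniformly in $Y$, as $(r,t,\tau)\to0$. We fix $r$ and $t$ so small that $c_l(Y)>0$ for all $l$, all $Y$ and all small $\tau$, that the $B_j$ are disjoint, and that $\nabla^2P$ is positive definite on them. The first coordinate of \eqref{system} says that $\sum_lc_l(Y)=1$. Hence
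$$
\mu_Y=\frac1{16}\sum_j\sigma_{\tau y_j}\qquad\hbox{and}\qquad\rho_Y=\sum_lc_l(Y)\sigma_{\tau z_l}
$$
are probability measures.

\vip

{\it Step 3.} We compute the potential of $\nu_Y=\mu_Y-\rho_Y$. We have $\nu_Y=\frac1{16}\sum_j\Phi(\tau y_j)-\sum_lc_l(Y)\Phi(\tau z_l)$. By \eqref{system}, its projection on the span of the $\Phi_a$ is
$$
t\sum_a\tau^{|a|}m_a(\tau)\Phi_a=t\sum_{a,b}(\Gamma^{-1})_{ab}\,\tau^{8-|b|}P_b\,\Phi_a.
$$
By \eqref{taylor}, its orthogonal component is $o(\tau^4)$. Therefore, uniformly in $Y$,
\begin{equation}\label{jets}
\langle\Phi_b,\nu_Y\rangle=t\,\tau^{8-|b|}P_b\qquad\hbox{and}\qquad\|\nu_Y\|=O(\tau^4).
\end{equation}
Since $\Phi$ is $C^4$, the map $y\mapsto\Phi(\tau y)-\sum_b\tau^{|b|}y^b\Phi_b$ is $o(\tau^4)$ in $C^2(\bigcup_jB_j;\cH)$. Together with \eqref{jets}, this shows that
$$
W_Y(y):=\frac{\langle\Phi(\tau y),\nu_Y\rangle}{t\,\tau^8}\longrightarrow P(y)\quad\hbox{in }C^2\Big(\bigcup_jB_j\Big)
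$$
as $\tau\to0$, uniformly in $Y$.

\vip

{\it Step 4.} We fix $\tau$ so small that, for all $Y$ and $j$, the function $W_Y$ is strictly convex on $B_j$ and $\min_{\partial B_j}W_Y>W_Y(\bar y_j)$. It then has a unique minimizer $y_j^*(Y)$ in $B_j$, which depends continuously on $Y$. By Brouwer's theorem, there is $Y$ such that $y_j^*(Y)=y_j$ for all $j$.

We set $\mu=\mu_Y$, $\rho_0=\rho_Y$ and $T_j=\Pi^{-1}(\tau B_j)$. The potential $U=U_{\mu-\rho_0}$ is invariant under the rotations of $x''$. So for $x\in T_j$,
$$
U(x)=\int U\,\dd\sigma_{\Pi(x)}=\int U\,\dd\sigma_0+t\,\tau^8\,W_Y(\Pi(x)/\tau).
$$
Thus the minimum of $U$ on $T_j$ is attained on the support of $\sigma_{\tau y_j}$, and not on $\partial T_j$. In particular $U$ is not constant, so that $\mu\ne\rho_0$. These two measures form a trap.
\end{proof}

\begin{rk}\label{rktorus}
The same proof gives the analogue of Theorem \ref{high} on $\TT^d$ when $d\ge4$ and $\alpha>6\vee(d/2)$. Indeed, $g_\alpha$ is then continuous, so Proposition \ref{trap} applies to the norm $\|\nu\|^2=\iint g_\alpha(x-y)\nu(\dd x)\nu(\dd y)$. One takes for $\Pi(x)$ the first four coordinates of $x$, and Lemma \ref{smooth} reduces to the convergence of $\sum_{p\in\zz^4\setminus\{0\}}|p|^{8-2\alpha}$.
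\end{rk}

\appendix
\section{Two facts about Sobolev spaces}

We denote by $(\cdot,\cdot)$ the duality between $H^\alpha(\TT^d)$ and $H^{-\alpha}(\TT^d)$.

\begin{lemma}\label{sob}
(i) Let $\gamma\in(0,1]$ and $f\in H^\gamma(\TT^d)$. Then $f_+\in H^\gamma$ and
$$
\cE_\gamma(f_+,f_+)\le\cE_\gamma(f,f_+)\le\cE_\gamma(f,f).
$$
If $f$ has zero mean and $\cE_\gamma(f,f_+)\le0$, then $f=0$.

(ii) Let $\alpha\in(0,1)$, $f\in H^\alpha(\TT^d)$ and $\varphi\in H^{1-\alpha}(\TT^d)$. If $f\varphi=0$ a.e., then $(f,\partial_j\varphi)=0$ for all $j$.
\end{lemma}

\begin{proof}
The inequalities in (i) follow from the chain rule if $\gamma=1$. If $\gamma<1$, they follow from the formula
$$
\cE_\gamma(f,\varphi)=\iint(f(x)-f(y))(\varphi(x)-\varphi(y))J_\gamma(x-y)\dd x\dd y,
$$
where $J_\gamma>0$, together with $(a_+-b_+)^2\le(a-b)(a_+-b_+)\le(a-b)^2$. If $\cE_\gamma(f,f_+)\le0$, then $f_+$ is constant. When $f$ has zero mean, this constant is $0$, and so $f=0$.

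\vip

For (ii), let $D_r\varphi(x)=\varphi(x+re_j)-\varphi(x)$ for $r>0$. By dominated convergence in Fourier variables, as $r\to0$,
$$
\frac1r\int fD_r\varphi\,\dd x\to(f,\partial_j\varphi),\qquad\|D_rf\|_{L^2}=o(r^\alpha),\qquad\|D_r\varphi\|_{L^2}=o(r^{1-\alpha}).
$$
For a.e. $x$, we have $f(x)D_r\varphi(x)=f(x)\varphi(x+re_j)$. When this product is not zero, $\varphi(x)=f(x+re_j)=0$. So $|fD_r\varphi|\le|D_rf||D_r\varphi|$ a.e., and $\int fD_r\varphi\,\dd x=o(r)$ by the Cauchy-Schwarz inequality.
\end{proof}

\end{document}
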